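\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hankel determinants and the Coulomb fluid for log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hankel determinant of a weight $e^{-v}$, where $v$ is convex and otherwise arbitrary, and more generally the partition function $Z_n$ of $n$ logarithmically interacting particles in the potential $v$ at any inverse temperature $\bt>0$. We prove that Dyson's Coulomb fluid formula gives $\ln Z_n$ with an error of at most $C\ln n$ when $\bt\le2$, and at most $C\ln^2n$ when $\bt>2$. The constant depends on $\bt$ alone. The potential need not be smooth, may have hard walls or essential singularities at the ends of its domain, and may depend on $n$ in any way. For Hankel determinants ($\bt=2$) the order of the error is optimal.

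The same bounds hold for the largest deviation of the particle counting function from its equilibrium value. As a special case, the Painlev\'e V Hankel determinant of the Pollaczek-Jacobi type weight is determined up to a bounded power of $n$, uniformly in all its parameters.
\end{abstract}

\section{Introduction}

The growth of the Hankel determinant
$$
D_n=\det\Big(\int x^{i+j}w(x)\,dx\Big)_{i,j=0}^{n-1}
$$
is classical when $w$ lives on a bounded interval and satisfies Szeg\H{o}'s condition \cite{Sz}. Chen and Dai \cite{CD} investigated the weight
\begin{equation}\label{PJ}
w(x)=e^{-t/x}x^{\al_0}(1-x)^{\al_1},\qquad 0<x<1,
\end{equation}
for which that condition fails. They showed that $t\frac{d}{dt}\ln D_n$ solves the $\sigma$-form of Painlev\'e V, and postponed the question of large $n$. The standard tool for that question, for this weight and many others, is Dyson's Coulomb fluid \cite{Dy,CI}.

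The weight (\ref{PJ}) is log-concave, and we shall assume nothing else. Let $v:\R\to(-\infty,\infty]$ be convex and lower semicontinuous, with $0<\int e^{-v}<\infty$. For $\bt>0$ put
\begin{equation}\label{Zn}
Z_n=\frac1{n!}\int_{\R^n}\prod_{i<j}|x_i-x_j|^\bt\prod_{j=1}^n e^{-\bt v(x_j)/2}\,dx_j .
\end{equation}
For $\bt=2$ this is $D_n$ with $w=e^{-v}$. Let $\rho$ be the positive measure of mass $n$ that minimizes
$$
\iint\ln\frac1{|x-y|}\,d\rho(x)\,d\rho(y)+\int v\,d\rho ,
$$
and let $I$ be the minimum. We denote the density of $\rho$ by the same letter. The Coulomb fluid prediction for $\ln Z_n$ is
\begin{equation}\label{Fn}
F_n=-\frac\bt2I+\Big(\frac\bt2-1\Big)\int\rho\ln\rho\,dx+nc_\bt,\qquad
c_\bt=\frac\bt2\ln\frac{\pi\bt}{e}+1-\ln\Gamma\Big(1+\frac\bt2\Big).
\end{equation}

Much is known about this prediction for potentials $v=nV$ with $V$ fixed. The leading term is correct for continuous $V$ \cite{Jo}. The error is $o(n)$ under regularity assumptions on $V$ and its equilibrium density \cite{LS}. Complete expansions exist for analytic, non-critical $V$ \cite{EM,BG}. Potentials with several derivatives are treated in \cite{BLS}, and $V=|x|^p$, $p\ge2$, in \cite{DM}. For $\bt=2$, see \cite{CG} for hard edges, \cite{DDL} for singular edges, and \cite{CCF} for a double scaling limit of (\ref{PJ}). The norms of the orthogonal polynomials are obtained in \cite{LL} for convex $v$ subject to smoothness and growth conditions, and in \cite{DY} for general varying weights, with a relative error $o(1)$. These results prescribe the regularity of the potential or the behavior of $\rho$ at its edges. As far as we know, none gives an estimate of logarithmic precision without such information.

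Our aim is to prove that, for every $v$ as above and every $n\ge2$,
\begin{equation}\label{main}
|\ln Z_n-F_n|\le C_\bt L_n,\qquad
L_n=\begin{cases}\ln n,&0<\bt\le2,\\ \ln^2n,&\bt>2,\end{cases}
\end{equation}
where $C_\bt$ depends on $\bt$ only. In particular, there is an absolute constant $C$ such that
$$
n^{-C}\le \frac{D_n}{(2\pi)^ne^{-I}}\le n^{C}
$$
for all log-concave weights. This covers soft edges, hard edges and every transition between them at once. We also prove that the number of particles in every interval is within $O(L_n)$ of its $\rho$-measure, with high probability. Rigidity estimates of this kind are known for smooth or analytic potentials; see \cite{BEY,BMP,CFLW}.

In section 2 we write $\rho$ as a positive combination of explicit densities, measure its oscillation, and confine the particles to its support. Convexity is used only there and in a final approximation argument.

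In section 3 we study the map that makes $\rho$ uniform. Changing variables by such a map is an idea of \cite{Sh,BFG}. The composition operator that results, its symplectic structure, and its relation to Beltrami coefficients come from Teichm\"uller theory \cite{BA,NS,TT}. The related Grunsky operator was applied to Coulomb gases in \cite{CJ,JV}.

In section 4 we bound exponential moments in the circular ensemble by Gaussian ones. We use the Jack polynomial comparison of \cite{JM} and the martingale of \cite{CMN,CN}.

In section 5 two independent copies of the gas are placed on the two halves of a circle, which removes the need to analyze the edges.

Section 6 contains the main theorems, and section 7 specializes them to (\ref{PJ}).

\section{Preliminaries}

We put $\gamma=\bt/2$. The constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on $\bt$. Until section 6 we assume that $v$ is finite with a Lipschitz derivative, and that $n$ exceeds a constant depending on $\bt$. Lemmas \ref{eq} and \ref{size} hold for all $n\ge2$.

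The difference $\ln Z_n-F_n$ is not changed by an affine substitution or by adding a constant to $v$. Since $v$ grows at least linearly, the function
$$
(x_0,r)\mapsto2n\ln r-\frac1\pi\int_0^\pi v(x_0+r\cos\te)\,d\te
$$
has a maximum. We arrange that it is attained at $x_0=0$, $r=2$. Then
$$
v'(2\cos\te)=\sum_{m\ge1}c_m\cos m\te,\qquad c_1=2n,
$$
and the series converges absolutely. Put $U(z)=\int\ln|z-x|\,d\rho(x)$ and $\zeta=v-2U$.

\begin{lem}\label{eq}
The support of $\rho$ is $[-2,2]$, and $\ka(\te):=2\sin\te\,\rho(2\cos\te)$ is given by
\begin{equation}\label{mix}
\ka=\int_0^\pi k_\al\,d\sigma(\al),\qquad
k_\al(\te)=\frac{\sin\te}{\pi\sin\al}\ln\left|\frac{\sin\frac{\te+\al}2}{\sin\frac{\te-\al}2}\right|,
\end{equation}
where $\sigma$ is a positive measure of mass $n$. After adding a constant to $v$, we have $\zeta=0$ on $[-2,2]$ and $I=\int U\,d\rho$. If $\te_+$ is defined by $\int_0^{\te_+}\ka=1$, and $\delta=2-2\cos\te_+$, then
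\begin{equation}\label{out}
\zeta(2+u)\ge u/\delta-1,\qquad u>0.
\end{equation}
The same holds at $-2$, with $\te_-$ defined by $\int_{\pi-\te_-}^\pi\ka=1$.
\end{lem}

\begin{proof}
Write $z=\phi+\phi^{-1}$ with $|\phi|>1$. The function $\frac12\sum c_m\phi^{-m}$ is the Stieltjes transform of the measure on $[-2,2]$ with density $\frac1{2\pi}\sum c_m\sin m\te$ and mass $n$. Call this measure $\rho$ for the moment. The real part of the transform on $[-2,2]$ is $v'/2$, so $\zeta$ is constant there. Integration by parts gives
$$
c_m=\frac2{\pi m}\int_{-2}^2\sin(m\al)\,v''(x)\,dx,\qquad x=2\cos\al .
$$
The logarithm in (\ref{mix}) equals $2\sum m^{-1}\sin m\al\sin m\te$. Hence (\ref{mix}) holds with $d\sigma=\pi^{-1}\sin\al\,v''(x)\,dx$, and $\rho$ is positive. By convexity $v'(2+u)\ge v'(2)=2\int(2-x)^{-1}d\rho$. Therefore
$$
\zeta'(2+u)\ge2\int\frac{u\,d\rho(x)}{(2-x)(2-x+u)}\ge0 ,
$$
and similarly on the left. These are the Euler--Lagrange conditions \cite[Chapter I]{ST}, so $\rho$ is the minimizer. For $u\ge\delta$, the part $x\ge2-\delta$ of the integral gives $\zeta'(2+u)\ge1/\delta$, which proves (\ref{out}).
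\end{proof}

We extend $\ka$ to an even function on $\T=\R/2\pi\mathbb Z$. Let $d(\te)$ be the distance from $\te$ to $\pi\mathbb Z$, and let $\bar\ka(\te,s)$ be the mean of $\ka$ over $[\te-2s,\te+2s]$.

\begin{lem}\label{size}
{\rm(i)} $\ka$ is doubling: $\bar\ka(\te,2s)\asymp\bar\ka(\te,s)$ for all $\te$ and $s>0$.

{\rm(ii)} For $0<t\le\pi$ we have $\int_0^t\ka\asymp\int t^3(t^2+\al^2)^{-1}d\sigma(\al)$, and symmetrically at $\pi$.

{\rm(iii)} $\ka=n/\pi+\sum_{m\ge1}\ka_m\cos m\te$ with $|\ka_m|\lesssim n/m$.
\end{lem}

\begin{proof}
Let $\te,\al\in(0,\pi)$, $d=d(\te)$ and $k^*_\al(\te)=d^2/(d^2+(\te-\al)^2)$. We have
$$
k_\al=\frac{\sin\te}{2\pi\sin\al}\ln\Big(1+\frac{\sin\te\sin\al}{\sin^2\frac{\te-\al}2}\Big),\qquad
k_\al'=k_\al\cot\te+\frac{\sin\te}{\pi(\cos\te-\cos\al)},
$$
and $|\cos\te-\cos\al|\asymp|\te-\al|(d+|\te-\al|)$. It follows that
\begin{gather}
k_\al\asymp k^*_\al\Big(1+\ln^+\frac d{|\te-\al|}\Big),\qquad
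|k_\al^{(j)}|\lesssim\frac{k_\al^*}{\min(d,|\te-\al|)^{j}}\quad(j=1,2),\label{k1}\\
k_\al=\frac1\pi\ln\frac d{|\te-\al|}+O(1)\qquad\text{if }|\te-\al|\le d/2.\label{k2}
\end{gather}
For $s\le1$ we average the first estimate, separately for $s\le d/4$ and $s>d/4$, and get
\begin{equation}\label{k3}
\bar k_\al(\te,s)\asymp\frac{(d+s)^2}{(d+s)^2+(\te-\al)^2}\Big(1+\ln^+\frac{d+s}{s+|\te-\al|}\Big).
\end{equation}
For $s\ge1$ the mean is $\asymp1$. Integrating against $\sigma$ gives (i) and (ii). For $m\ge2$, the $m$-th cosine coefficient of $k_\al$ is
$$
\frac{2m\cos m\al\sin\al-2\sin m\al\cos\al}{\pi(m^2-1)\sin\al}=O(1/m),
$$
and the first is $\pi^{-1}\cos\al$. This gives (iii).
\end{proof}

By (ii), $nt^3\lesssim\int_0^t\ka\lesssim nt$, so $n^{-1}\lesssim\te_\pm\lesssim n^{-1/3}$. By (iii),
\begin{equation}\label{Ufour}
U(2\cos(\te+is))=n|s|-\pi\sum_{m\ge1}\frac{\ka_m}me^{-m|s|}\cos m\te
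\end{equation}
is H\"older continuous in $\te+is$, $|s|\le1$, with exponent $1/2$ and constant $O(n)$. From now on we also write $U(\te)$ for $U(2\cos\te)$.

Fix a smooth even function $\psi$ which is positive on $(-2,2)$, vanishes elsewhere, and has $\int\psi=\int t^2\psi=1$. Let $\psi_s(t)=s^{-1}\psi(t/s)$. Put $\ep=n^{-q}$, where $q=q(\bt)\ge6$ will be chosen in Lemma \ref{selberg}, and
$$
\ka_\ep=\ka*\psi_\ep,\qquad U_\ep=U*\psi_\ep,\qquad \sin_\ep\te=\max(|\sin\te|,\sin\ep).
$$
The function $\ka_\ep$ is smooth, positive and doubling. By (iii),
\begin{equation}\label{moll}
\|\ka\|_{L^2}\lesssim n,\qquad\|\ka-\ka_\ep\|_{L^2}\lesssim n\sqrt\ep,\qquad\|U-U_\ep\|_{\infty}\lesssim n\ep .
\end{equation}
For $j=1,2$ define the relative oscillation
$$
\Omega_j[\ka](\te,s)=\frac1{\bar\ka(\te,s)}\inf_{\deg\ell<j}\frac1{4s}\int_{\te-2s}^{\te+2s}|\ka-\ell|\ \le1 ,
$$
where $\ell$ is a polynomial. We abbreviate $\Omega_j=\Omega_j[\ka_\ep]$.

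\begin{lem}\label{osc}
With integration over $\te\in\T$ and $s>0$,
$$
\iint\Omega_1^2\,\frac{d\te\,ds}{s^2}\lesssim\ln n,\qquad
\iint\Omega_2\,\frac{d\te\,ds}{s^2}\lesssim\ln^2n,\qquad
\int\frac{|\ka_\ep'|}{\ka_\ep}\,d\te\lesssim\ln^2n .
$$
\end{lem}

\begin{proof}
We first show that, for $s\ge\ep$,
\begin{equation}\label{osc0}
\int\Omega_1[\ka]\,d\te\lesssim s\ln^2n,\quad\int\Omega_2[\ka]\,d\te\lesssim s\ln n,\quad
\iint_{s>\ep}\Omega_1[\ka]^2\frac{d\te\,ds}{s^2}\lesssim\ln n .
\end{equation}
The region $s\ge d(\te)/20$ is handled by $\Omega_j[\ka]\le1$. Up to symmetry, the rest is covered by $O(\ln n)$ boxes $\{a\le\te\le2a,\ s\le\te/20\}$ with $a\le\pi/4$ dyadic. Fix one box. On it, $\int k_\al^*(\te)\,d\sigma$ is comparable to a constant $\ka^*$. Let $\mu$ be the restriction of $\sigma/\ka^*$ to $[0,3a]$, which has mass $O(1)$. By (\ref{k3}), $\bar\ka\gtrsim\ka^*\cG$, where
$$
\cG(\te,s)=1+\int\ln^+\frac a{s+|\te-\al|}\,d\mu(\al).
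$$
We use Taylor's formula and (\ref{k1}) when $|\te-\al|\ge4s$, and (\ref{k2}) otherwise. This gives
$$
\Omega_j[\ka]\lesssim\Big(\frac sa\Big)^j+\frac1{\cG}\int\Big(\frac s{s+|\te-\al|}\Big)^jd\mu(\al).
$$
Since $\cG\ge1$, the integral over $a\le\te\le2a$ is $O(s\ln n)$ for $j=1$ and $O(s)$ for $j=2$. This proves the first two bounds in (\ref{osc0}).

For the third it suffices to show that
$$
\iint d\mu(\al)\,d\mu(\al')\iint_{\rm box}\frac{d\te\,ds}{r\,r'\,\cG(\te,s)^2}\lesssim1,\qquad
r=s+|\te-\al|,\quad r'=s+|\te-\al'| .
$$
By symmetry we may assume $r'\le r$. Let $R_i=2^{2-i}a$ and $b_i=\mu([\al-4R_i,\al+4R_i])$ for $i\ge0$. On the set where $R_i\le r\le2R_i$, we have $|\al-\al'|\le4R_i$ and
$$
\cG(\te,s)\ge\cG(\al,2R_i)\gtrsim1+b_0+\dots+b_i .
$$
The integral of $1/(rr')$ over this set is $O(1)$. So the whole expression is at most a constant times
$$
\int\sum_i\frac{b_i}{(1+b_0+\dots+b_i)^2}\,d\mu(\al)\le\int d\mu\lesssim1 .
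$$

Finally, convolution with $\psi_\ep$ preserves affine functions. Together with doubling, this gives $\Omega_j(\te,s)\lesssim\Omega_j[\ka](\te,2s)$ for $s\ge\ep$. It also gives, for $s\le\ep$ and any $s'\in[2\ep,4\ep]$,
$$
\frac{|\ka_\ep^{(j)}(\te)|}{\ka_\ep(\te)}\lesssim\ep^{-j}\Omega_j[\ka](\te,s'),\qquad
\Omega_j(\te,s)\lesssim(s/\ep)^j\,\Omega_j[\ka](\te,s').
$$
The lemma now follows from (\ref{osc0}), with $\Omega_2\le1$ used for $s\ge1$.
\end{proof}

The next lemma is a restricted range inequality, of a type that is standard in weighted approximation \cite{ST,LL}. For $\te\in[0,\pi]$ put
$$
g_0=\ln(1+\omega),\qquad
\omega(\te)=\frac{C_0}{\sin_\ep\te}\Big(\frac{\te_+^3}{\te_+^2+\te^2}+\frac{\te_-^3}{\te_-^2+(\pi-\te)^2}\Big),
$$
and extend $g_0$ evenly. For an even function $g$ on $\T$ define
$$
Z[g]=\frac1{n!}\int_{[\ep,\pi-\ep]^n}\prod_{i<j}|2\cos\te_i-2\cos\te_j|^\bt\prod_je^{-\bt U(\te_j)+g(\te_j)}\,2\sin\te_j\,d\te_j .
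$$
Let $\E_v$ denote expectation for the probability measure proportional to the integrand of (\ref{Zn}).

\begin{lem}\label{range}
If $C_0=C_0(\bt)$ is large enough, then for every measurable $\varphi:\R\to[-1,1]$,
$$
Z[0]\le Z_n,\qquad Z_n\,\E_v\,e^{\sum\varphi(x_j)}\le e\,Z[\varphi(2\cos\cdot)+g_0].
$$
Moreover $|g_0'|\lesssim1/(d+\ep)$ and $\int_0^\pi g_0\ka_\ep\lesssim\ln n$.
\end{lem}

\begin{proof}
The first inequality is obvious. Let $\Pi$ be a polynomial of degree at most $n$, and put $G=|\Pi|^\bt e^{-\bt U}$. This function is bounded and subharmonic off $[-2,2]$, so for $x>2$
$$
G(x)\le\int_0^\pi G(2\cos\te)\frac{\sqrt{x^2-4}}{\pi(x-2\cos\te)}\,d\te .
$$
By (\ref{out}) and $\delta\asymp\te_+^2$,
$$
\int_2^\infty Ge^{-\gamma\zeta}dx\lesssim\int_0^\pi G(2\cos\te)\frac{\te_+^3}{\te_+^2+\te^2}\,d\te ,
$$
and similarly for $x<-2$.

The maximum of $G$ over the plane is attained at some point $2\cos\te_*$ with $\te_*$ real. By (\ref{Ufour}), $U$ varies by $O(1)$ on the complex disc $|\te-\te_*|\le n^{-2}$. Cauchy's estimate for $\Pi(2\cos\te)$ then shows that $G\gtrsim\max G$ on a real $\te$-interval of length $\asymp n^{-2}$. Hence $\max G\lesssim n^4\int_0^\pi G\sin\te\,d\te$. So the set $d(\te)<\ep$ contributes only a fraction $O(\ep n^4)$ to the bounds above, and
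$$
\int_\R|\Pi|^\bt e^{-\gamma v+\varphi}dx\le\Big(1+\frac1n\Big)\int_\ep^{\pi-\ep}Ge^{\varphi}(1+\omega)\,2\sin\te\,d\te .
$$
Applying this to $x_1,\dots,x_n$ in turn proves the second inequality.

The bound on $g_0'$ follows by differentiation. For the integral it is enough to treat the term of $\omega$ containing $\te_+$, which we call $\omega_+$. The interval $[0,\te_+]$ has $\ka_\ep$-mass $O(1)$, and $\ln(1+\omega_+)\lesssim\ln n$ on it. On $[\te_+,\pi/2]$ we have $\omega_+\lesssim(\te_+/\te)^3$, while $\int_0^\te\ka_\ep\lesssim(\te/\te_+)^3$ by Lemma \ref{size}(ii). So each dyadic interval contributes $O(1)$. On $[\pi/2,\pi]$ we have $\omega_+\lesssim1/(n\sin_\ep\te)$ and $\int_{\pi-t}^\pi\ka_\ep\lesssim nt$, with the same conclusion.
\end{proof}

\section{The unfolding map}

Define the smooth odd diffeomorphism of $\T$
$$
\Theta(\te)=\frac\pi n\int_0^\te\ka_\ep .
$$
Let $\cH$ be the Hilbert space of real functions on $\T$, modulo constants, with norm $\|f\|^2=\sum_{m\in\mathbb Z}|m||\hat f_m|^2$. Let $E_f$ be the analytic function on the half-cylinder $\Sigma=\{\te+is:\te\in\T,\ s>0\}$, bounded at infinity, whose real part has boundary values $f$. Let $Jf$ be the boundary value of $\im E_f$. Then $J$ is orthogonal, $J^2=-1$, and
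$$
\|f\|^2=\frac1{2\pi}\int_\Sigma|E_f'|^2,\qquad\int f\,dg=2\pi\langle Jf,g\rangle .
$$
By Dirichlet's principle, $2\pi\|f\|^2$ is the least Dirichlet integral of an extension of $f$ to $\Sigma$. If $e$ runs over an orthonormal basis of $\cH$, then
\begin{equation}\label{point}
|E_f'(z)|\lesssim\frac{\|f\|_\infty}{\im z},\qquad\sum_e|E_e'(z)|^2\lesssim\frac1{(\im z)^2}.
\end{equation}
For a symmetric operator $S$ we write $S[f]=\langle f,Sf\rangle$. Put
$$
\cC f=f\circ\Theta,\qquad B=\cC^*\cC,\qquad K=1-B .
$$
For smooth $h$ we have $\iint\ln|e^{iy}-e^{iy'}|\,dh\,dh=-2\pi^2\|h\|^2$. Therefore
\begin{equation}\label{LK}
\iint L\,dh\,dh=2\pi^2K[h],\qquad
L(y,y')=\ln\left|\frac{e^{i\Theta^{-1}(y)}-e^{i\Theta^{-1}(y')}}{e^{iy}-e^{iy'}}\right| ,
\end{equation}
and the kernel $L$ is smooth.

We need one more quadratic form. For $h(0)=h(\pi)=0$ put
$$
Y[h]=\int_0^\pi\!\!\int_0^\pi\ln\frac1{2\sin\frac{\te+\te'}2}\,d\tilde h(\te)\,d\tilde h(\te'),\qquad\tilde h(\te)=h(\te)+h(-\te).
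$$
Suppose $h$ is Lipschitz. Let $u$ be its harmonic extension to $\Sigma$. Let $u_D$ be the extension that vanishes on the two lines $\te=0,\pi$ and is harmonic between them. On each half of $\Sigma$, $u_D$ is the harmonic extension of the odd reflection of that half of $h$. Applying the formula before (\ref{LK}) to these two odd functions and to $h$, we find
\begin{equation}\label{Ydir}
Y[h]=\pi\int_\Sigma\big(|\nabla u_D|^2-|\nabla u|^2\big)=\pi\int_\Sigma|\nabla(u_D-u)|^2\ge0 .
\end{equation}
The last integral can only increase if $u_D$ is replaced by another extension of $h$ that vanishes on the two lines.

\begin{prop}\label{ops}
We have $c\le B\le C$. There are symmetric operators $A$, $P\ge0$ and $T\ge0$ on $\cH$ with the following properties.

{\rm(a)} $A-P\le K\le A$, $\ AJ=-JA$, $\ \|A\|\le1-c$ and $\tr A^2\lesssim\ln n$.

{\rm(b)} $\|P\|\lesssim1$, $\ \tr P\lesssim\ln n$ and $P[f]\lesssim\|f\|_\infty^2\ln n$.

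{\rm(c)} $-T\le K\le T$, $\ \|T\|\lesssim1$, $\ \tr T\lesssim\ln^2n$ and $T[f]\lesssim\|f\|_\infty^2\ln^2n$.

{\rm(d)} $Y[h\circ\Theta]\lesssim Y[h]+P[h]$ for Lipschitz $h$ with $h(0)=h(\pi)=0$.
\end{prop}

\begin{proof}
We use a smooth variant of the Beurling--Ahlfors extension \cite{BA}; compare \cite{FKP}. Choose a smooth even real function $\tilde\psi$, supported in $[-2,2]$, with $\int\tilde\psi=0$ and $\int t^2\tilde\psi=-2$. Put
$$
\Psi_j(\te+is)=\int a_j(t)\Theta(\te+st)\,dt,\qquad a_1=(1+it)\psi,\quad a_2=a_1+\tilde\psi .
$$
Both maps extend $\Theta$. Let $m$ be the mean of $\Theta'$ over $[\te-2s,\te+2s]$. By doubling,
$$
\im\Psi_1=\im\Psi_2\asymp sm,\qquad|\nabla\Psi_j|\lesssim m,\qquad|\Psi_2-\Psi_1|\lesssim sm .
$$
The Jacobian of $\Psi_1$ is
$$
\frac12\iint(t-t')^2\psi(t)\psi(t')\Theta'(\te+st)\Theta'(\te+st')\,dt\,dt'\asymp m^2 .
$$
So $\Psi_1$ is a proper local diffeomorphism of $\Sigma$ of degree one, and hence a diffeomorphism. It is quasiconformal with bounded dilatation. It preserves the lines $\te=0,\pi$, because $\Theta$ is odd about $0$ and $\pi$. Dirichlet's principle gives $c\le B\le C$.

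We have $2\bar\partial\Psi_j=\int(1+it)a_j(t)\Theta'(\te+st)\,dt$, and $(1+it)a_j$ annihilates polynomials of degree less than $j$. Hence
\begin{equation}\label{dbar}
|\bar\partial\Psi_j|\lesssim m\,\Omega_j .
\end{equation}
The operator $\cC$ is invertible and preserves $\int f\,dg$. Thus $\cC^*J\cC=J=\cC J\cC^*$, and
\begin{equation}\label{symp}
JBJ^{-1}=B^{-1}.
\end{equation}

Define
$$
P[f]=\frac2\pi\int_\Sigma|E_f'\circ\Psi_1|^2|\bar\partial\Psi_1|^2 .
$$
It is bounded by quasiconformality. The other statements in (b) follow from (\ref{point}), (\ref{dbar}) and Lemma \ref{osc}. Since the Jacobian is $|\partial\Psi_1|^2-|\bar\partial\Psi_1|^2$, a change of variables gives
\begin{equation}\label{key}
2\|f\|^2\le\|\cC f\|^2+\|\cC Jf\|^2\le\frac1{2\pi}\int_\Sigma|\nabla(E_f\circ\Psi_1)|^2=2\|f\|^2+P[f].
\end{equation}
The first inequality is $B+B^{-1}\ge2$, by (\ref{symp}). In particular $B+B^{-1}-2\le P$.

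Let $A=\chi(B)$, where $\chi(\lambda)=1-\lambda$ for $\lambda\le1$ and $\chi(\lambda)=\lambda^{-1}-1$ for $\lambda\ge1$. Then $\|A\|\le1-c$. Since $\chi(1/\lambda)=-\chi(\lambda)$, (\ref{symp}) gives $AJ=-JA$. Both $\chi(\lambda)-(1-\lambda)$ and $\chi(\lambda)^2$ lie between $0$ and $\lambda+\lambda^{-1}-2$. This proves (a).

For (c), define
$$
T[f]=\frac1\pi\int_\Sigma|E_f'\circ\Psi_2|^2\,|\bar\partial\Psi_2|\big(|\partial\Psi_2|+|\bar\partial\Psi_2|\big).
$$
The bounds on $\tr T$ and $T[f]$ follow as for $P$. The points $\Psi_2(z)$ and $\Psi_1(z)$ are a bounded hyperbolic distance apart. So $|E_f'(\Psi_2(z))|^2$ is bounded by a constant times the mean of $|E_f'|^2$ over a hyperbolic disc of fixed radius about $\Psi_1(z)$. Changing variables by $\Psi_1$ and using Fubini's theorem gives $\|T\|\lesssim1$.

The map $\Psi_2$ is properly homotopic to $\Psi_1$, so the change of variables formula holds for it with the signed Jacobian. Therefore
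$$
\|\cC f\|^2\le\frac1{2\pi}\int_\Sigma|E_f'\circ\Psi_2|^2\big(|\partial\Psi_2|+|\bar\partial\Psi_2|\big)^2=\|f\|^2+T[f].
$$
This says $-K\le T$. As $T[Jf]=T[f]$, we also get $K\le B^{-1}-1=J(B-1)J^{-1}\le T$.

For (d), let $u_1$ be the harmonic extension of $h\circ\Theta$. The function $u_D\circ\Psi_1$ extends $h\circ\Theta$ and vanishes on the two lines. Hence
$$
Y[h\circ\Theta]\le2\pi\int_\Sigma|\nabla((u_D-u)\circ\Psi_1)|^2+2\pi\int_\Sigma|\nabla(u\circ\Psi_1-u_1)|^2 .
$$
The first integral is $O(Y[h])$ by quasiconformality and (\ref{Ydir}). The second equals $\int|\nabla(u\circ\Psi_1)|^2-2\pi\|\cC h\|^2$. This is one of the two non-negative terms that make up the gap in the middle inequality of (\ref{key}), so it is at most $2\pi P[h]$.
\end{proof}

The integrals defining $P$ and $T$ make sense for all bounded functions, and the bounds in (b) and (c) remain true for them.

Call an even Lipschitz function $g$ on $\T$ \emph{admissible} if $\|g\|^2\lesssim\ln n$ and $\int|g'|\lesssim\ln^2n$. Composition with $\Theta^{\pm1}$ preserves admissibility, by Proposition \ref{ops}.

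\begin{lem}\label{adm}
The function $g_0$ is admissible, and so is
$$
f_0=(\gamma-1)\ln\frac{\pi\ka_\ep}{2n\sin_\ep}.
$$
\end{lem}

\begin{proof}
The extension $\ln(\ka_\ep*\psi_s)$ of $\ln\ka_\ep$ has gradient $O(\Omega_1/s)$. So $\ln\ka_\ep$ is admissible by Lemma \ref{osc}. The functions $g_0$ and $\ln\sin_\ep$ are even and have derivative $O(1/(d+\ep))$. Extend them radially in the half-discs of radius $\pi/2$ about $0$ and $\pi$, and by a constant elsewhere. The Dirichlet integral of the extension is $O(\ln n)$.
\end{proof}

\section{The circular ensemble}

Let $N=2n$. From now on $\E$ refers to points $y_1,\dots,y_N\in\T$ with density proportional to $\prod_{i<j}|e^{iy_i}-e^{iy_j}|^\bt$. The partition function is \cite{Fo}
\begin{equation}\label{circ}
Z^\circ_N=\frac{(2\pi)^N\Gamma(1+\gamma N)}{N!\,\Gamma(1+\gamma)^N},\qquad
\ln Z_N^\circ=(\gamma-1)N\ln\frac N{2\pi}+Nc_\bt+O(1).
\end{equation}
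Put
$$
\nu=\sum_j\delta_{y_j}-\frac N{2\pi}dy,\qquad dh=\nu,\qquad\xi=\pi\sqrt{2\bt}\,h,\qquad p_m=\sum_je^{-imy_j}.
$$
Then $\hat h_m=p_m/(2\pi im)$. Let $\E_G$ refer to the model in which $p_1,p_2,\dots$ are independent standard complex Gaussians multiplied by $\sqrt{m/\gamma}$. In that model $\xi$ is the standard Gaussian field over $\cH$. We use two known facts.

\medskip
\noindent\emph{Jack polynomials} \cite[Chapter VI, (10.36)--(10.37)]{Ma}; see also \cite{JM}. The Jack symmetric functions $P_\lambda$ with parameter $1/\gamma$ form a homogeneous basis of the polynomials in $p_1,p_2,\dots$, where $p_m$ has degree $m$. They are orthogonal for both $\E$ and $\E_G$. If $\lambda$ has more than $N$ rows, then $P_\lambda$ vanishes in $N$ variables. Otherwise
\begin{equation}\label{jack}
\frac{\E|P_\lambda|^2}{\E_G|P_\lambda|^2}=\prod_{(i,j)\in\lambda}\Big(1+\frac{1-1/\gamma}{N-i+j/\gamma}\Big).
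\end{equation}

\noindent\emph{The Killip--Nenciu model} \cite{KN}, in the form used in \cite{CMN}. Let $a_0,a_1,\dots$ be independent and rotation invariant, with $|a_k|^2$ having the law ${\rm Beta}(1,\gamma(k+1))$. Let $b$ be independent of them and uniform on the unit circle. Define $\Phi_0=\Phi_0^*=1$ and
$$
\Phi_{k+1}=z\Phi_k-\bar a_k\Phi_k^*,\qquad\Phi^*_{k+1}=\Phi_k^*-a_kz\Phi_k .
$$
Then $\Phi_k^*$ has no zeros in the closed unit disc, and $|\Phi_k/\Phi_k^*|\le1$ there. For every $N$, the polynomial $X_N=\Phi^*_{N-1}-bz\Phi_{N-1}$ has the law of $\prod_j(1-ze^{-iy_j})$.

\medskip
We say that a random function $\eta$ is \emph{sub-Gaussian} if $\E e^{\langle f,\eta\rangle}\le e^{\|f\|^2/2}$ for all trigonometric polynomials $f$.

\begin{lem}\label{dom}
{\rm(a)} If $\bt\le2$, then $\E|F|^2\le\E_G|F|^2$ for every entire function $F$ of finitely many $p_m$. In particular, $\xi$ is sub-Gaussian.

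{\rm(b)} For every $\bt$ we can write $\xi=\eta+\eta'$, where $\eta$ is sub-Gaussian and $\|\eta'\|_\infty\lesssim1$.
\end{lem}

\begin{proof}
For $\gamma\le1$ each factor in (\ref{jack}) is at most $1$. This proves (a) for polynomials, and Fatou's lemma gives the general case. Note that $e^{\langle f,\xi\rangle}=|F|^2$, where $F$ is the exponential of a linear form in the $p_m$.

For (b) we realize $h$ as $-\pi^{-1}\arg X_N(e^{iy})$. Let $\eta$ and $\eta'$ be the parts of $\xi$ that come from the two factors in
$$
X_N=\Phi^*_{N-1}\cdot\big(1-bz\Phi_{N-1}/\Phi^*_{N-1}\big).
$$
The second factor has non-negative real part, so $\eta'$ is bounded. By rotation invariance, for every $M\ge N$, the Taylor coefficients of $\ln\Phi^*_{N-1}$ are the conditional expectations of those of $\ln X_M$ given $a_0,\dots,a_{N-2}$. By Jensen's inequality, $\E e^{\langle f,\eta\rangle}$ is at most the expectation of $e^{\langle f,\xi\rangle}=|F|^2$ in the ensemble of $M$ points.

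Now let $M\to\infty$. Each factor in (\ref{jack}) tends to $1$ and is at most $\max(1,\gamma)$. The homogeneous components $F_k$ of $F$ satisfy $\sum R^k\,\E_G|F_k|^2<\infty$ for every $R$. By dominated convergence the limit is $\E_G|F|^2=e^{\|f\|^2/2}$.
\end{proof}

Put
$$
Q=\gamma\iint L\,d\nu\,d\nu .
$$

\begin{prop}\label{expo}
There is $c>0$ such that each of
$$
\E e^{(1+c)Q},\qquad\E e^{-cQ},\qquad\E e^{cP[\xi]}
$$
is at most $e^{CL_n}$. If $g$ is admissible, then $\E e^{\int g\,d\nu}\le e^{CL_n}$.
\end{prop}

\begin{proof}
Let $\mathcal F_M$ be the Fej\'er mean. It is a contraction of finite rank on $\cH$, it commutes with $J$, and it does not increase the sup norm. By (\ref{LK}) and dominated convergence,
$$
Q=\lim_{M\to\infty}\tfrac12K[\mathcal F_M\xi],\qquad P[\xi]=\lim_{M\to\infty}P[\mathcal F_M\xi].
$$
By Fatou's lemma it suffices to prove bounds for $\mathcal F_M\xi$ that are uniform in $M$. We suppress $\mathcal F_M$ in the notation.

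Let $\eta$ be sub-Gaussian and $0\le S\le1-c$. Writing $e^{S[\eta]/2}$ as a Gaussian average of exponentials of linear forms gives
\begin{equation}\label{HS}
\E e^{S[\eta]/2}\le\det(1-S)^{-1/2}\le e^{C\tr S}.
\end{equation}
With Lemma \ref{dom}(b) and Proposition \ref{ops}(b), this bounds $\E e^{cP[\xi]}$ for every $\bt$.

Suppose $\bt\le2$. Since $A$ anticommutes with $J$, the form $A[\xi]$ is the real part of a complex quadratic form in the $p_m$. Also, the spectrum of $\mathcal F_MA\mathcal F_M$ is symmetric about $0$. So for $|\tau|\,\|A\|\le1-c$, Lemma \ref{dom}(a) gives
$$
\E e^{\tau A[\xi]/2}\le\E_Ge^{\tau A[\xi]/2}\le\det(1-\tau^2A^2)^{-1/4}\le n^C .
$$
The bounds for $Q$ follow from $A-P\le K\le A$ and H\"older's inequality.

Suppose $\bt>2$, and write $\xi=\eta+\eta'$. From $-T\le K\le T$ we get, for $\tau>0$,
$$
K[\xi]\le(K+\tau T)[\eta]+(1+\tau^{-1})T[\eta'],\qquad-K[\xi]\le2T[\eta]+2T[\eta'].
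$$
Here $T[\eta']\lesssim\ln^2n$. Since $K\le1-c$ and $\|T\|\lesssim1$, we can fix $\tau$ so that the positive part of $K+\tau T$ has norm at most $1-c/2$. Its trace is at most $(1+\tau)\tr T\lesssim\ln^2n$. Now apply (\ref{HS}).

Finally, $\int g\,d\nu=-\int g'h\,dy$ is a fixed multiple of $\langle Jg,\xi\rangle$. For $\bt\le2$ we use that $\xi$ is sub-Gaussian and $\|g\|^2\lesssim\ln n$. For $\bt>2$ we apply this to $\eta$, and bound the contribution of $\eta'$ by $C\int|g'|\lesssim\ln^2n$.
\end{proof}

\section{Two copies of the gas}

Let $\cA_0$ be the event that exactly $n$ of the points $y_j$ lie in $(0,\pi)$. On $\cA_0$ we normalize $h$ by $h(0)=h(\pi)=0$. Let $\cA\subset\cA_0$ be the event that, in addition, $d(\Theta^{-1}(y_j))\ge\ep$ for all $j$. The inequality $Y\ge0$ and Proposition \ref{ops}(d) extend to this $h$. To see this, spread each point mass over a short interval and let its length tend to zero.

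For $\te_j,\te_j'\in(0,\pi)$, let $\Delta$ be the Vandermonde product of the $2n$ points $e^{i\te_j}$, $e^{-i\te_j'}$. Put
$$
V(\te)=\prod_{i<j}|2\cos\te_i-2\cos\te_j|^\bt\prod_j(2\sin\te_j)^{\gamma}.
$$
Since $|2\cos\te-2\cos\te'|=|2\sin\frac{\te-\te'}2|\,|2\sin\frac{\te+\te'}2|$, we have
\begin{equation}\label{two}
V(\te)V(\te')=|\Delta|^\bt\exp\Big(-\gamma\iint\ln\frac1{2\sin\frac{t+t'}2}\,d\tilde\nu(t)\,d\tilde\nu(t')\Big),
\end{equation}
where $\tilde\nu=\sum\delta_{\te_j}-\sum\delta_{\te_j'}$.

\begin{lem}\label{selberg}
The exponent $q=q(\bt)$ can be chosen so that $\E\big[1_\cA\,e^{-\gamma Y[h]}\big]\ge n^{-C}$.
\end{lem}

\begin{proof}
Let $S_n=\frac1{n!}\int_{(0,\pi)^n}V$. By (\ref{two}), $\E[1_{\cA_0}e^{-\gamma Y[h]}]=S_n^2/Z_N^\circ$. After the substitution $t=(1+\cos\te)/2$, Selberg's integral \cite{Fo} gives
$$
S_n=\frac{4^{\gamma n^2}}{n!}\prod_{j=0}^{n-1}\frac{\Gamma(\frac12+(j+\frac12)\gamma)^2\,\Gamma(1+(j+1)\gamma)}{\Gamma(1+(n+j)\gamma)\,\Gamma(1+\gamma)} .
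$$
Put $\ell(x)=\ln\Gamma(1+\gamma x)$. By the duplication formula,
$$
\ln S_n=n\ln\pi-\ln n!-n\ell(1)+\sum_{j=0}^{n-1}\Big(2\ell(2j+1)-2\ell(j+\tfrac12)+\ell(j+1)-\ell(n+j)\Big).
$$
Since $|\ell''(x)|\lesssim1/(1+x)$, the midpoint and trapezoidal rules apply with error $O(\ln n)$. The integrals of $\ell$ cancel, and the sum equals $\frac12\ell(2n)+O(\ln n)$. Comparison with (\ref{circ}) gives $S_n^2/Z_N^\circ\ge n^{-C_1}$, where $C_1$ depends only on $\bt$ and not on $q$.

The probability of $\cA_0\setminus\cA$ is at most $\int_{d<\ep}\ka_\ep\lesssim n\ep$. Since $Y\ge0$, it suffices to take $q=C_1+6$.
\end{proof}

\begin{prop}\label{ident}
For every even Lipschitz function $g$,
$$
Z[g]^2=\exp\Big(2F_n+2\int_0^\pi g\ka_\ep+O(1)\Big)\,\E\big[1_\cA\,e^{W_g}\big],
$$
where
$$
W_g=Q+\int(f_0+g)\circ\Theta^{-1}\,d\nu-\gamma Y[h\circ\Theta].
$$
\end{prop}

\begin{proof}
By (\ref{moll}), replacing $U$ by $U_\ep$ changes $Z[g]$ by a bounded factor. Multiply two copies of the integral, reflect the second to $(-\pi,0)$, and use (\ref{two}). There are $\binom Nn$ ways to assign labels to the two halves. So we obtain $1/N!$ times an integral over the part of $\T^N$ that corresponds to $\cA$. The integrand is
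$$
|\Delta|^\bt\,e^{-\gamma Y[h\circ\Theta]}\prod_{j=1}^Ne^{-\bt U_\ep(\te_j)+g(\te_j)}(2\sin_\ep\te_j)^{1-\gamma}.
$$
Substitute $\te_j=\Theta^{-1}(y_j)$. Write $\mu=\sum\delta_{y_j}$ and $\lambda=\frac N{2\pi}dy$, so that $\nu=\mu-\lambda$ and $\lambda$ is the image of $\ka_\ep\,d\te$. Since $L(y_j,y_j)=-\ln\Theta'(\te_j)$,
$$
|\Delta|^\bt\prod_jd\te_j=\prod_{i<j}|e^{iy_i}-e^{iy_j}|^\bt\;e^{\gamma\iint L\,d\mu\,d\mu}\prod_j\Theta'(\te_j)^{\gamma-1}dy_j .
$$
Moreover,
$$
U_\ep(\te)=\int_\T\ln|e^{i\te}-e^{i\te'}|\,\ka_\ep(\te')\,d\te'=\int L(\Theta(\te),y)\,d\lambda(y).
$$
Hence
$$
\gamma\iint L\,d\mu\,d\mu-\bt\sum_jU_\ep(\te_j)=Q-\bt\int_0^\pi U_\ep\ka_\ep=Q-\bt I+O(1).
$$
The remaining factors give $\exp\sum_j(f_0+g)(\te_j)$. We split this sum into its $\nu$-part and its $\lambda$-part. By (\ref{moll}),
$$
\int_\T f_0\ka_\ep=2(\gamma-1)\Big(\int\rho\ln\rho\,dx-n\ln\frac n\pi\Big)+O(1).
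$$
Multiplying by $Z_N^\circ$ and using (\ref{circ}) produces the term $2F_n$.
\end{proof}

\section{The free energy and the counting function}

We can now prove the main results. In this section $v$ is any lower semicontinuous convex function with $0<\int e^{-v}<\infty$.

\begin{thm}\label{T1}
For every $\bt>0$ there is a constant $C_\bt$ such that, for all such $v$ and all $n\ge2$,
$$
\left|\ln Z_n+\frac\bt2I-\Big(\frac\bt2-1\Big)\int\rho\ln\rho\,dx-nc_\bt\right|\le C_\bt L_n .
$$
Here $L_n=\ln n$ for $\bt\le2$ and $L_n=\ln^2n$ for $\bt>2$.
\end{thm}

\begin{thm}\label{T2}
Under the same hypotheses,
$$
\E_v\exp\Big(\sup_{x\in\R}\big|\#\{j:x_j>x\}-\rho((x,\infty))\big|\Big)\le e^{C_\bt L_n}.
$$
In particular, the supremum exceeds $C_\bt L_n+u$ with probability at most $e^{-u}$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Assume first that $v'$ is Lipschitz and $n$ is large.

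\emph{Upper bound.} Let $|\varphi|\le1$, and suppose that $g=\varphi(2\cos\cdot)$ is admissible. In Proposition \ref{ident}, applied to $g+g_0$, we drop the indicator and the term $-\gamma Y\le0$. H\"older's inequality with exponent $1+c$, Proposition \ref{expo} and Lemma \ref{adm} bound the expectation by $e^{CL_n}$. Lemma \ref{range} then gives
\begin{equation}\label{upper}
\ln Z_n+\ln\E_v\,e^{\sum\varphi(x_j)}\le F_n+\int_0^\pi g\ka_\ep+CL_n .
\end{equation}
The case $\varphi=0$ is the upper bound in Theorem \ref{T1}.

\emph{Lower bound.} By Proposition \ref{ops}(d), on $\cA$ we have
$$
\gamma Y[h\circ\Theta]\le C_2\big(\gamma Y[h]+P[\xi]\big).
$$
Put $W'=-Q-\int f_0\circ\Theta^{-1}d\nu+C_2P[\xi]$. Then $W_0+W'\ge-C_2\gamma Y[h]$. Since $Y\ge0$, for $0<\tau<\min(1,1/C_2)$ it follows that $-\gamma Y[h]\le\tau W_0+\tau W'$. By Lemma \ref{selberg} and H\"older's inequality,
$$
n^{-C}\le\big(\E[1_\cA e^{W_0}]\big)^\tau\Big(\E e^{\frac\tau{1-\tau}W'}\Big)^{1-\tau}.
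$$
If $\tau=\tau(\bt)$ is small enough, the last factor is at most $e^{CL_n}$ by Proposition \ref{expo}. So $\E[1_\cA e^{W_0}]\ge e^{-CL_n}$. Proposition \ref{ident} and $Z_n\ge Z[0]$ give $\ln Z_n\ge F_n-CL_n$.

\emph{The counting function.} For $0\le k<n$, let $\chi_k$ be the even function of $y\in\T$ that equals $1$ on $[0,\pi k/n]$, equals $0$ on $[\pi(k+1)/n,\pi]$, and is linear in between. Its Fourier coefficients are $O(\min(1/m,n/m^2))$, so it is admissible. Define $\varphi_k(2\cos\te)=\chi_k(\Theta(\te))$, with $\varphi_k=1$ for $x>2$ and $\varphi_k=0$ for $x<-2$. Then $\int_0^\pi(\chi_k\circ\Theta)\ka_\ep=k+\frac12$. By (\ref{upper}) for $\pm\varphi_k$ and the lower bound,
$$
\E_v\exp\Big|\sum_j\varphi_k(x_j)-k\Big|\le e^{CL_n}.
$$
Set $\varphi_k=0$ for $k<0$ and $\varphi_k=1$ for $k\ge n$. By (\ref{moll}), the indicator of $(x,\infty)$ lies between $\varphi_{k-2}$ and $\varphi_{k+2}$, where $k$ is an integer nearest to $\rho((x,\infty))$. So the supremum in Theorem \ref{T2} is at most $\max_{0\le k<n}|\sum_j\varphi_k(x_j)-k|+O(1)$. Summing over $k$ proves that theorem.

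\emph{Bounded $n$.} Theorem \ref{T2} is then trivial. By Lemmas \ref{eq} and \ref{size}, $F_n$ is bounded, $v$ is bounded on $[-2,2]$, and $v(x)\ge|x|/4-C(n)$ on $\R$. The bounds depend only on $n$ and $\bt$. So $\ln Z_n$ is bounded as well.

\emph{General $v$.} The functions $v_k(x)=\inf_y\big(v(y)+k(x-y)^2\big)$ are convex, have Lipschitz derivatives, grow at least linearly, and increase to $v$. By dominated convergence, the integrands in (\ref{Zn}) converge in $L^1$.

The equilibrium measures $\rho_k$ are tight, because $v_k\ge v_1$ and $I(v_k)\le I(v)$. By lower semicontinuity, any weak limit has $v$-energy at most $\lim I(v_k)\le I(v)$. Hence $\rho_k\to\rho$ and $I(v_k)\to I(v)$. As $\rho$ has no atoms, the distribution functions converge uniformly.

The supports of the $\rho_k$ stay bounded, since the rescaled densities are $\gtrsim n\sin^2\te$ by (\ref{k1}). They do not shrink to a point, since $\rho$ has no atoms. By Lemma \ref{size}(iii), the rescaled densities are precompact in $L^2(\T)$. So $\rho$ has a density and $\int\rho_k\ln\rho_k\to\int\rho\ln\rho$. Both estimates pass to the limit.
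\end{proof}

\begin{rem}
For $\bt=2$ we have $F_n=-I+n\ln2\pi$. The explicit Hermite and Legendre determinants give
$$
\ln D_n-F_n=-\tfrac1{12}\ln n+O(1)\qquad\text{and}\qquad\ln D_n-F_n=-\tfrac14\ln n+O(1),
$$
respectively. So the error in Theorem \ref{T1} cannot be made $o(\ln n)$, even by adding to $F_n$ a correction that does not depend on $v$. The order $\ln n$ in Theorem \ref{T2} is attained by the Gaussian unitary ensemble \cite{CFLW}.
\end{rem}

\begin{rem}
For $\bt>2$ the factors in (\ref{jack}) exceed $1$, and we had to use the last two bounds of Lemma \ref{osc} in place of the first. This is the only source of the extra logarithm. We expect that it can be removed, but we have not proved this.
\end{rem}

\section{The Pollaczek-Jacobi type weight}

For the weight (\ref{PJ}), with $t>0$, $\al_0\ge0$ and $\al_1>0$, the potential
$$
v(x)=\frac tx-\al_0\ln x-\al_1\ln(1-x)
$$
is convex. The support of $\rho$ is an interval $[a,b]\subset(0,1)$. Let $\varpi$ be the arcsine distribution on $[a,b]$. The classical formulas \cite[Chapter IV]{ST} read
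$$
\int v'\,d\varpi=0,\quad\int xv'\,d\varpi=2n,\quad
\rho(x)=\frac{\sqrt{(x-a)(b-x)}}{2\pi}\int\frac{v'(x)-v'(y)}{x-y}\,d\varpi(y).
$$
With $X=\sqrt{ab}$, the first two become
\begin{equation}\label{ends}
R:=2n+\al_0+\al_1+\frac tX=\frac{\al_1}{\sqrt{(1-a)(1-b)}}=\frac{\al_0}X+\frac{t(a+b)}{2X^3},
\end{equation}
and the third becomes
\begin{equation}\label{dens}
\rho(x)=\frac{\sqrt{(x-a)(b-x)}}{2\pi}\Big(\frac t{Xx^2}+\frac R{x(1-x)}\Big).
\end{equation}

\begin{thm}
There is an absolute constant $C$ such that, for all $n\ge2$, $t>0$, $\al_0\ge0$ and $\al_1>0$, the Hankel determinant of the weight (\ref{PJ}) satisfies
$$
\left|\ln D_n(t)-n\ln2\pi-n^2\ln\frac{b-a}4+\frac12\int v\,d\rho+\frac n2\int v\,d\varpi\right|\le C\ln n ,
$$
where $a$, $b$ and $\rho$ are given by (\ref{ends}) and (\ref{dens}).
\end{thm}

\begin{proof}
On $[a,b]$ the function $v-2U$ is constant. Integrating it against $\varpi$ shows that its value is $\int v\,d\varpi-2n\ln\frac{b-a}4$. Hence
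$$
I=\frac12\int v\,d\rho+\frac n2\int v\,d\varpi-n^2\ln\frac{b-a}4 .
$$
Now apply Theorem \ref{T1} with $\bt=2$.
\end{proof}

\begin{rem}
The three parameters may depend on $n$ in any manner. Thus, for the Painlev\'e V function $H_n(t)=t\frac d{dt}\ln D_n(t)$ of \cite{CD}, the integral of $H_n(t)/t$ over any interval is known to within $O(\ln n)$. For general $\bt$, Theorem \ref{T1} gives in the same way the logarithm of the Laplace transform of $\sum_j1/x_j$ in the Jacobi $\bt$-ensemble, to within $O(L_n)$. No Painlev\'e equation is needed.
\end{rem}

\end{document}
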